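\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}[condition]{Remark}
\newtheorem{example}[condition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{lemma}[condition]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The maximal rank of the volatility under asynchronous observations:
tests and optimal detection rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We test whether the volatility matrix of a continuous It\^o semimartingale has
rank at most $r$ when its components are observed at different times, possibly
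with noise. The test compares sums of squared determinants at two sampling
frequencies, has exact asymptotic level, and allows for drift and leverage. We
also determine how small an additional factor can be and still be detected.
Under Poisson sampling with intensity of order $n$ the minimax rate is
$n^{-4/5}$ for $r\geq 2$ and $(n^2\log n)^{-2/5}$ for $r=1$. With noise of fixed
size it is $n^{-2/5}$, and we find the rate for all noise levels in between. For
the least favourable deterministic scheme without noise it is $n^{-2/3}$.
\end{abstract}

\textit{Keywords and Phrases:} Asynchronous observations; high-frequency
statistics; microstructure noise; minimax testing; rank test

\smallskip
\textit{AMS Subject Classification:} 62G10, 62M07 (primary); 62C20, 60J60
(secondary)

\section{Introduction}

One of the first decisions in modelling a multivariate diffusion is how many
Brownian motions should drive it. The smallest possible number is the maximal
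rank of the spot covariance matrix over the observation period. In finance this
is the number of risk factors, and it determines whether some assets can be
replicated by others.

Inference on this number from high-frequency data was initiated by \cite{JLT08}.
A test was constructed in \cite{JP13} and extended to noisy data in \cite{FP17}.
The optimal detection rate was found by \cite{RW23}. For a spot covariance which
is H\"older continuous of order $\beta$ and has a spectral gap, they show that an
average $(r+1)$-st eigenvalue of order $n^{-2\beta}$ can just be detected. This
is $n^{-1}$ for the regularity of a Brownian motion. Recent contributions are
\cite{RW26}, on noisy data, and \cite{Ste26}. The theory has been developed for
components observed on a common time grid, whereas different assets are traded at
different times. We are not aware of a rank test for asynchronous data, nor of a
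result on how much power is lost through asynchronicity. This paper settles both
questions.

The difficulty is that asynchronicity creates rank. Two copies of the same
Brownian motion, observed at different times, look like two different processes.
An unbiased covariance estimator such as the one of \cite{HY05} removes this
effect on average, but its error of order $n^{-1/2}$ is far larger than the
eigenvalues we want to detect.

Our statistic can be written in a form resembling that of \cite{MV17}, who test for common jumps in asynchronous
data. Following \cite{AJ09}, they compute a power variation at the full sampling
frequency and on all shifted subgrids of a lower frequency. Under their null
hypothesis the ratio of the two has a limit which does not involve the sampling
scheme. A similar comparison can be made for determinants. Let $D_{i,0}$ and $D_{i,1}$
collect the minors of order $r+1$ of averaged increments in the $i$-th block of
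time, computed from the even and the odd subgrid. Our test is based on
\[
\frac{\sum_i \frac12\big(|D_{i,0}|^2+|D_{i,1}|^2\big)}
     {\sum_i \big|\frac12(D_{i,0}+D_{i,1})\big|^2}.
\]
If the rank is at most $r$, the minors consist mostly of sampling error. Its
variance is halved when both subgrids are used, whatever its size, so the ratio
should be close to $2$. An additional factor is seen by both subgrids and lowers
the ratio.

We prove a central limit theorem which yields a test of exact asymptotic level,
and we prove lower bounds which show that no test has a better rate. The signal
is measured by the integrated sum of the principal minors of order $r+1$. Under
a spectral gap this is equivalent to the average $(r+1)$-st eigenvalue. The
optimal rates are the following.
\begin{center}
\begin{tabular}{lc}
\hline
Observation scheme & Optimal detection rate\\
\hline
Poisson, no noise, $r=1$ & $(n^2\log n)^{-2/5}$\\
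Poisson, no noise, $r\geq2$ & $n^{-4/5}$\\
Least favourable deterministic scheme, no noise & $n^{-2/3}$\\
Poisson or synchronous equidistant, noise of fixed size & $n^{-2/5}$\\
\hline
\end{tabular}
\end{center}
Thus asynchronicity costs a power of $n$ compared with the synchronous rate
$n^{-1}$. The price is lower for random observation times than for predictable
ones.

Several other ingredients are borrowed. Squared determinants and the use of an
artificial random perturbation come from \cite{JP13}. The increments are
pre-averaged in the sense of \cite{JLMPV09}, the removal of noise by means of
subgrids goes back to \cite{ZMA05}, and synchronization errors are treated as
noise in \cite{BHLS11}. Our results concern continuous processes with a
volatility at least as regular as a Brownian motion. The lower bounds exploit
that the drift is unknown. We do not determine the optimal rates for models
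without drift or with rougher volatility.

The paper proceeds as follows. Section \ref{sec:test} introduces the statistic,
describes its behaviour under both hypotheses and derives the test. Section
\ref{sec:rates} contains the optimal rates. Section \ref{sec:proofs} gives the
main lines of the proofs, and the auxiliary results used there are proved in
Section \ref{sec:details}.

\section{A test for the maximal rank}\label{sec:test}

Throughout, $1\leq r<d$ are fixed, $m=r+1$ and $p=8m$. We write $|\cdot|$ for the
Euclidean or Frobenius norm and $\|\cdot\|_q$ for the norm of $L^q(\PP)$.

\subsection{Settings and test statistic}

On a filtered probability space $(\Omega,\F,(\F_t),\PP)$ consider the
$d$-dimensional process
\begin{equation}\label{eq:model}
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad t\in[0,1].
\end{equation}
Here $W$ is a Brownian motion of any finite dimension, $X_0$ is
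$\F_0$-measurable, $b$ is progressively measurable, and $\sigma$ is adapted and
continuous. Put $\X=\F_1$. The letter $J$ always denotes a subset of
$\{1,\dots,d\}$ with $m$ elements, and $\sigma^J$ consists of the corresponding
rows of $\sigma$. Define
\[
e(t)=\sum_J\det\big(\sigma_t^J(\sigma_t^J)^*\big),\qquad R=\int_0^1e(t)\,dt.
\]
If $\lambda_1(t)\geq\dots\geq\lambda_d(t)$ are the eigenvalues of
$\sigma_t\sigma_t^*$, then
\begin{equation}\label{eq:eigen}
\lambda_1(t)\cdots\lambda_m(t)\leq e(t)\leq\binom dm\lambda_1(t)\cdots\lambda_m(t).
\end{equation}
Hence the rank is at most $r$ at all times precisely on the first of the sets
\[
\Omega^{(0)}=\{R=0\},\qquad\Omega^{(1)}=\{R>0\}.
\]
We want to decide which of them contains the observed path.

Each component $X^{(l)}$ is observed at finitely many times, possibly with an
additive error. The observation scheme is exogenous, that is, independent of
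$\X$. A known number $\tau=\tau_n\in[0,1]$ bounds the size of the errors, and
$\tau=0$ is allowed.

\begin{condition}\label{cond:X}
For a constant $L$ and all $s,t\in[0,1]$ we have
\[
|\sigma_t|\leq L,\qquad\|b_t\|_p\leq L,\qquad
\|\sigma_t-\sigma_s\|_p\leq L|t-s|^{1/2}.
\]
Given $\X$ and the scheme, the observation errors are independent and centred.
The law of each error depends only on its component and its time, and has $p$-th
absolute moment at most $(L\tau)^p$.
\end{condition}

We denote the class of all these models by $\mathcal P(L)$. The dependence
between $b$, $\sigma$ and $W$ is unrestricted, and no spectral gap is assumed.

The statistic is built in three steps. First we divide $(0,1]$ into the
\emph{cells} $((j-1)/n,j/n]$. If $X^{(l)}$ is observed in cell $j$, we select one
of these observations uniformly at random and call its time $t_j^{(l)}$ and its
value $Y_j^{(l)}$. The selections are independent and count as part of the
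scheme. A cell is \emph{complete} for $J$ if every component in $J$ is observed
in it. In that case we set $Y_j^J=(Y_j^{(l)})_{l\in J}$ and
\[
\delta_j^J=\max_{l\in J}t_j^{(l)}-\min_{l\in J}t_j^{(l)},\qquad
w_j^J=\big(\delta_j^J+\tau^2+n^{-2}\big)^{-1}.
\]
For all other cells we set $w_j^J=0$ and $Y_j^J=0$. So a cell receives a large
weight if its observations are almost simultaneous.

Next, let $k=k_n$ be an even positive integer and $h=3k/n$. The intervals
$((a-1)h,ah]$ are called \emph{windows}. For a window $a$ and $\iota\in\{0,1\}$,
let $A^-$ and $A^+$ be the sets of cells $j\equiv\iota\pmod 2$ in its first and
its last third. With $w^\pm=\sum_{j\in A^\pm}w_j^J$ we define
\[
Z_{a,\iota}^J=\frac1{\sqrt h}\Big(\sum_{j\in A^+}\frac{w_j^J}{w^+}Y_j^J
-\sum_{j\in A^-}\frac{w_j^J}{w^-}Y_j^J\Big)\in\R^m,
\]
and $Z_{a,\iota}^J=0$ if $w^-w^+=0$.

Finally, $m$ consecutive windows form a \emph{block}. Block
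$i=1,\dots,\lfloor1/(mh)\rfloor$ starts at $s_i=(i-1)mh$, and sums over $i$ run
over all blocks. Put
\[
D_{i,\iota}^J=\det\big(Z^J_{(i-1)m+1,\iota},\dots,Z^J_{im,\iota}\big),\qquad
D_{i,\iota}=(D_{i,\iota}^J)_J.
\]
The variations at the full and at the halved frequency, and their ratio, are
\[
V_n^{(1)}=\sum_i\Big|\frac{D_{i,0}+D_{i,1}}2\Big|^2,\qquad
V_n^{(2)}=\sum_i\frac{|D_{i,0}|^2+|D_{i,1}|^2}2,\qquad
\Phi_n=\frac{V_n^{(2)}}{V_n^{(1)}}.
\]
With $\zeta_i=\langle D_{i,0},D_{i,1}\rangle$ we further set
\[
S_n=2V_n^{(1)}-V_n^{(2)}=\sum_i\zeta_i,\qquad Q_n=\sum_i\zeta_i^2.
\]
Whenever $\Phi_n$ is defined we have $S_n=(2-\Phi_n)V_n^{(1)}$.

\subsection{Consistency}

The scheme enters the results through a single number $N=N_n$, which measures the
total weight available per unit of time.

\begin{condition}\label{cond:S}
We have $h\to0$ and $\eta:=(Nh^2)^{-1}\leq1$. Moreover:
\begin{enumerate}
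\item[(i)] The parts of the scheme in different cells are independent.
\item[(ii)] Given that cell $j$ is complete for $J$, the vector
$(t_j^{(l)})_{l\in J}$ is exchangeable.
\item[(iii)] For a constant $L'$, each of the sums $w=w^\pm$ satisfies
$\PP(w>0)\geq1/2$ and $\E[(Nh/w)^{p/2}\one_{\{w>0\}}]\leq L'$.
\end{enumerate}
\end{condition}

Schemes which violate (i) or (ii) are the subject of Section \ref{sec:det}.

\begin{example}\label{ex:poisson}
Under \emph{Poisson sampling} the components are observed at the points of
independent Poisson processes with intensities $n\gamma_l$, where the
$\gamma_l>0$ are fixed. Put $y=n\tau^2+n^{-1}$ and
\begin{equation}\label{eq:N}
N=\begin{cases}n^2\log(1+1/y),&r=1,\\ n^2/(1+y),&r\geq2.\end{cases}
\end{equation}
If $k\geq n^{1/10}$, $h\to0$ and $\eta\leq1$, then Condition \ref{cond:S} holds
for large $n$. This is verified in Section \ref{sec:poisson}. The logarithm
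reflects that two components are often observed at almost the same time, whereas
three rarely are.
\end{example}

\begin{example}\label{ex:equi}
Let all components be observed at the times $j/n$. Then (i) and (ii) are trivial,
and (iii) holds with $N=n/(\tau^2+n^{-2})$.
\end{example}

We write $O_*(a_n)$ for random variables which, after division by $a_n$, are
tight uniformly in $n$ and in the model from $\mathcal P(L)$. Set
$\omega_n=1+\eta h^{-1/2}$.

\begin{theorem}\label{thm:cons}
Under Conditions \ref{cond:X} and \ref{cond:S} we have
\begin{equation}\label{eq:null}
\big(|S_n|+Q_n^{1/2}\big)\one_{\Omega^{(0)}}=O_*(\omega_n).
\end{equation}
Further, there is a constant $c>0$ such that for every fixed $z\geq0$
\begin{equation}\label{eq:alt}
S_n-zQ_n^{1/2}\geq cR/h-O_*(\omega_n).
\end{equation}
\end{theorem}

So $S_n$ detects values of $R$ above the order $h\omega_n=h+N^{-1}h^{-3/2}$. This
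bound is smallest for $h\asymp N^{-2/5}$.

\subsection{Central limit theorem}

Let $U$ be a standard normal variable which is independent of everything else,
let $1\leq\vartheta_n\to\infty$, and define
\[
T_n=\frac{S_n+\vartheta_nU}{(Q_n+\vartheta_n^2)^{1/2}}.
\]
The sequence $\vartheta_n$ may grow arbitrarily slowly. The perturbation has no
effect when $Q_n$ is of larger order than $\vartheta_n^2$. It spares us any
assumption that the sampling error is non-degenerate.

\begin{theorem}\label{thm:clt}
Suppose that Conditions \ref{cond:X} and \ref{cond:S} hold and that
$\eta^4=O(h)$. Then
\[
\sup_{x\in\R}\big|\PP(T_n\leq x\mid\X)-\PP(U\leq x)\big|\one_{\Omega^{(0)}}
\longrightarrow0
\]
in probability, uniformly over $\mathcal P(L)$.
\end{theorem}

In particular $T_n$ converges $\X$-stably to a standard normal variable on
$\Omega^{(0)}$. For $h\asymp N^{-2/5}$ we have $\eta^2\asymp h$, so this choice
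is covered.

\subsection{Testing procedure}

For $\alpha\in(0,1/2]$ let $z_\alpha$ be the upper $\alpha$-quantile of the
standard normal law. We use the critical region $\mathcal C_n=\{T_n>z_\alpha\}$.
In terms of the ratio statistic we reject if
\[
\Phi_n<2-\frac{z_\alpha(Q_n+\vartheta_n^2)^{1/2}-\vartheta_nU}{V_n^{(1)}}.
\]

\begin{theorem}\label{thm:test}
Let the assumptions of Theorem \ref{thm:clt} hold and suppose that
$u_n:=h\vartheta_n+\eta h^{1/2}\to0$.
\begin{enumerate}
\item[(a)] We have $\PP(\mathcal C_n\cap F)-\alpha\PP(F)\to0$, uniformly over
$\mathcal P(L)$ and over all $F\in\X$ with $F\subset\Omega^{(0)}$.
\item[(b)] We have
$\lim_{A\to\infty}\limsup_n\sup_{\mathcal P(L)}
\PP(\mathcal C_n^c\cap\{R\geq Au_n\})=0$.
\item[(c)] Replace the bounds on $b$ and $\sigma$ in Condition \ref{cond:X} by
the assumption that $b$ is locally bounded and that $\sigma$ is a continuous
It\^o semimartingale with locally bounded coefficients. Then for $F\in\X$ with
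$\PP(F)>0$ we have $\PP(\mathcal C_n\mid F)\to\alpha$ if $F\subset\Omega^{(0)}$,
and $\PP(\mathcal C_n\mid F)\to1$ if $F\subset\Omega^{(1)}$.
\end{enumerate}
\end{theorem}

The test requires neither $L$ nor an estimate of the volatility or of the noise
variance. In Example \ref{ex:equi} with $\tau=0$ and $k=2$ it has
$u_n\asymp\vartheta_n/n$, in line with the synchronous rate of \cite{RW23}.

\section{Optimal detection rates}\label{sec:rates}

\subsection{Settings}

Fix the law of the observation scheme and define the minimax risk
\[
\rho_n(v)=\inf_\psi\Big\{\sup_{\mathcal P(L)}\PP(\psi=1,\,R=0)
+\sup_{\mathcal P(L)}\PP(\psi=0,\,R\geq v)\Big\}.
\]
The infimum runs over all, possibly randomized, tests based on the observation
times and all observed values. A sequence $v_n$ is the \emph{optimal detection
rate} if
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\rho_n(Av_n)=0,\qquad
\lim_{\kappa\to0}\liminf_{n\to\infty}\rho_n(\kappa v_n)=1.
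\]
In this section we assume $L\geq L_0$. The constant $L_0$ depends only on $d$,
and is so large that $\mathcal P(L_0)$ contains the Gaussian models of Section
\ref{sec:proofs3}.

\subsection{Poisson sampling}

\begin{theorem}\label{thm:minimax}
Consider Poisson sampling with any sequence $\tau_n\in[0,1]$, and let $N$ be given
by \eqref{eq:N}. Then the optimal detection rate is
\[
v_n=N^{-2/5}.
\]
It is attained by rejecting when $S_n$, computed with $h\asymp N^{-2/5}$, exceeds
a large constant. If $\tau_n^2\geq1/n$, the same holds for synchronous
equidistant sampling, and the rate is $(\tau_n^2/n)^{2/5}$ for both schemes.
\end{theorem}

The test of Theorem \ref{thm:test} does not use $L$ and attains this rate up to
the factor $\vartheta_n$.

\begin{remark}
Suppose that the class is restricted by a spectral gap
$\lambda_r(t)\geq\underline\lambda$ with $\underline\lambda\in(0,1]$. By
\eqref{eq:eigen}, $R$ is then comparable to $\int_0^1\lambda_{r+1}(t)\,dt$. The
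models in our lower bounds have a constant volatility with $\lambda_r\geq1$.
Hence the rates of this section are also the optimal ones for the average
$(r+1)$-st eigenvalue, and they cannot be improved by assuming a smoother
volatility.
\end{remark}

\subsection{Deterministic sampling}\label{sec:det}

Parts (i) and (ii) of Condition \ref{cond:S} make the error due to asynchronicity
centred given the path of $X$. For a deterministic scheme the drift can react to
this error. The next result shows that this changes the rate. In the
\emph{interlaced scheme}, component $m$ is observed at the times $(j-\frac12)/n$,
$j=1,\dots,n$, and all other components at the times $j/n$, $j=0,\dots,n$.

\begin{theorem}\label{thm:det}
Let $\tau=0$.
\begin{enumerate}
\item[(a)] Uniformly over all deterministic schemes in which each component is
observed in each cell, we have
$\lim_{A\to\infty}\limsup_n\rho_n(An^{-2/3})=0$. This is achieved by rejecting
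when $V_n^{(2)}$, computed with $h\asymp n^{-2/3}$, exceeds a large constant.
\item[(b)] For the interlaced scheme we have $\rho_n(n^{-2/3})=1$ for all
$n\geq8$.
\end{enumerate}
\end{theorem}

By conditioning, part (a) extends to all exogenous random schemes in which each
component is observed in each cell.

\section{Structure of the proofs}\label{sec:proofs}

We denote by $K$ and $c$ positive constants which may change from line to line.
They depend only on $d$, $L$, $L'$, the $\gamma_l$ and the constants implicit in
the choice of $h$. Put $E_n=\sum_ie(s_i)$. Note that $e(t)\leq K$, and that
$E_n=0$ on $\Omega^{(0)}$ because $\sigma$ is continuous.

For a block $i$ and functions $\varphi_a$ which vanish outside window $a$ and
take values in $[0,1]$, let
\[
G_i^J(\varphi)=\det\Big(h^{-1/2}\sigma^J_{s_i}\int\varphi_a(t)\,dW_t
\Big)_{a=(i-1)m+1,\dots,im}.
\]
This is the determinant we would observe with synchronous data and a frozen
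volatility. The following three lemmas are proved in Section \ref{sec:aux}.

\begin{lemma}\label{lem:gauss}
For deterministic $\varphi$ and $\varphi'$, for $q\geq1$ and with
$e_i^J=\det(\sigma^J_{s_i}(\sigma^J_{s_i})^*)$ we have
\[
\E[G_i^J(\varphi)G_i^J(\varphi')\mid\F_{s_i}]
=m!\,e_i^J\prod_a\frac1h\int\varphi_a\varphi_a',\qquad
\E[|G_i^J(\varphi)|^q\mid\F_{s_i}]\leq K_q(e_i^J)^{q/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:approx}
Suppose that Condition \ref{cond:X} holds, that $\eta\leq1$, and that part (iii)
of Condition \ref{cond:S} is satisfied. There are functions
$\varphi^J_{a,\iota}$ as above, which depend only on the scheme and equal $1$ on
the middle third of the window if $w^-w^+>0$, such that
$G_{i,\iota}=(G_i^J(\varphi^J_{\cdot,\iota}))_J$ satisfies
\begin{equation}\label{eq:approx1}
\|D_{i,\iota}-G_{i,\iota}\|_8\leq K(\eta+h)^{1/2}.
\end{equation}
If parts (i) and (ii) hold as well, then $\bar D_{i,\iota}=\E[D_{i,\iota}\mid\X]$
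and $\bar G_{i,\iota}=(G_i^J(\E\varphi^J_{\cdot,\iota}))_J$ satisfy
\begin{equation}\label{eq:approx2}
\|\bar D_{i,\iota}-\bar G_{i,\iota}\|_8\leq Kh^{1/2}.
\end{equation}
\end{lemma}

The absence of $\eta$ in \eqref{eq:approx2} is the source of the fast rates.

\begin{lemma}\label{lem:mart}
We have $R\leq2mhE_n+O_*(h)$. Moreover, let $\Lambda_i$ be
$\F_{s_{i+1}}$-measurable with $\E[\Lambda_i^2\mid\F_{s_i}]\leq Ke(s_i)$. Then for
every fixed $\theta>0$
\[
\Big|\sum_i\big(\Lambda_i-\E[\Lambda_i\mid\F_{s_i}]\big)\Big|
\leq\theta E_n+O_*(1).
\]
\end{lemma}

\subsection{Proofs for Section \ref{sec:test}}

By Condition \ref{cond:S}(i), the vectors $D_{i,\iota}$ for different pairs
$(i,\iota)$ are independent given $\X$. Hence the $\zeta_i$ are conditionally
independent with means
\[
\mu_i:=\E[\zeta_i\mid\X]=\langle\bar D_{i,0},\bar D_{i,1}\rangle.
\]
On $\Omega^{(0)}$ every $\sigma_{s_i}^J$ has rank less than $m$, so
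$G_{i,\iota}=\bar G_{i,\iota}=0$ there.

\begin{proof}[Proof of Theorem \ref{thm:cons}]
\textit{Step 1.} We start with the conditional means. There are at most $1/h$
blocks, so \eqref{eq:approx2} gives
$\sum_{i,\iota}|\bar D_{i,\iota}-\bar G_{i,\iota}|^2=O_*(1)$. In particular
\begin{equation}\label{eq:mean0}
\sum_i|\mu_i|\one_{\Omega^{(0)}}=O_*(1).
\end{equation}
For any $\theta>0$ we have
\[
\mu_i\geq\Lambda_i-K_\theta\sum_\iota|\bar D_{i,\iota}-\bar G_{i,\iota}|^2,\qquad
\Lambda_i=\langle\bar G_{i,0},\bar G_{i,1}\rangle
-\theta\big(|\bar G_{i,0}|^2+|\bar G_{i,1}|^2\big).
\]
On the middle third of a window,
$\E\varphi^J_{a,\iota}\geq\PP(w^->0)\PP(w^+>0)\geq1/4$. Therefore
$h^{-1}\int\E\varphi^J_{a,0}\,\E\varphi^J_{a,1}\geq1/48$. With
$\theta=48^{-m}/4$, Lemma \ref{lem:gauss} yields
\[
\E[\Lambda_i\mid\F_{s_i}]\geq ce(s_i),\qquad
\E[\Lambda_i^2\mid\F_{s_i}]\leq Ke(s_i).
\]
Lemma \ref{lem:mart} then gives
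\begin{equation}\label{eq:mean1}
\sum_i\mu_i\geq cE_n-O_*(1).
\end{equation}

\textit{Step 2.} Next we bound the fluctuations. We have
\[
\zeta_i^2\leq\tfrac12\sum_\iota|D_{i,\iota}|^4
\leq4\sum_\iota\big(|G_{i,\iota}|^4+|D_{i,\iota}-G_{i,\iota}|^4\big).
\]
The variables $\Lambda_i'=\sum_\iota\E[|G_{i,\iota}|^4\mid\X]$ are
$\F_{s_{i+1}}$-measurable. Applying Lemma \ref{lem:gauss} conditionally on the
scheme, we see that the $\F_{s_i}$-conditional expectations of $\Lambda_i'$ and
of $(\Lambda_i')^2$ are at most $Ke(s_i)$. So $\sum_i\Lambda_i'\leq KE_n+O_*(1)$
by Lemma \ref{lem:mart}. With \eqref{eq:approx1} we obtain
\[
B_n:=\sum_i\E[\zeta_i^2\mid\X]\leq KE_n+O_*\big(1+h^{-1}(\eta+h)^2\big)
=KE_n+O_*(\omega_n^2).
\]
By the conditional Chebyshev and Markov inequalities, both
$|S_n-\sum_i\mu_i|$ and $Q_n^{1/2}$ are at most $B_n^{1/2}O_*(1)$. Using
$xx'\leq\theta x^2+x'^2/(4\theta)$ we conclude that, for every $\theta>0$,
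\begin{equation}\label{eq:fluct}
\Big|S_n-\sum_i\mu_i\Big|+Q_n^{1/2}\leq\theta E_n+O_*(\omega_n).
\end{equation}

\textit{Step 3.} Now \eqref{eq:null} follows from \eqref{eq:mean0} and
\eqref{eq:fluct}. For \eqref{eq:alt} we combine \eqref{eq:mean1} with
\eqref{eq:fluct} for a small $\theta$, and use the first claim of Lemma
\ref{lem:mart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We argue on $\Omega^{(0)}$ and conditionally on $\X$. By \eqref{eq:approx1} and
$\eta^4=O(h)$,
\[
M_n:=\sum_i\E[\zeta_i^4\mid\X]=O_*\big(h^{-1}(\eta+h)^4\big)=O_*(1).
\]
Let $\varsigma_n^2=\vartheta_n^2+\sum_i\Var(\zeta_i\mid\X)$. We apply the
Berry--Esseen theorem to $\varsigma_n^{-1}(\sum_i(\zeta_i-\mu_i)+\vartheta_nU)$.
The term $\vartheta_nU$ can be split into arbitrarily many independent normal
summands, so it does not contribute to the bound. By the Cauchy--Schwarz
inequality, the Kolmogorov distance to the standard normal law is at most
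\[
K\varsigma_n^{-3}\sum_i\E[|\zeta_i-\mu_i|^3\mid\X]
\leq KM_n^{1/2}\varsigma_n^{-2}=O_*(\vartheta_n^{-2}).
\]
By \eqref{eq:mean0} we have $\sum_i\mu_i/\varsigma_n=O_*(\vartheta_n^{-1})$ and
\[
\E\big[(Q_n+\vartheta_n^2-\varsigma_n^2)^2\mid\X\big]
\leq M_n+\Big(\sum_i\mu_i^2\Big)^2=O_*(1).
\]
Hence $(Q_n+\vartheta_n^2)/\varsigma_n^2\to1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Part (a) follows from Theorem \ref{thm:clt} by integration over $F$. By
\eqref{eq:alt},
\[
S_n+\vartheta_nU-z_\alpha(Q_n+\vartheta_n^2)^{1/2}
\geq cR/h-O_*(\omega_n+\vartheta_n)=\big(cR-O_*(u_n)\big)/h,
\]
which gives (b). Under the assumptions of (c), stop the coefficients as in
Section 4.4.1 of \cite{JacPro12}. By the Burkholder--Davis--Gundy inequality, the
stopped model lies in $\mathcal P(L)$ for some $L$. It agrees with the given one
on a set in $\X$ whose probability is arbitrarily close to $1$. So (c) follows
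from (a), (b) and $u_n\to0$.
\end{proof}

\subsection{Proofs for Section \ref{sec:rates}}\label{sec:proofs3}

For the lower bounds we construct two models, with $R=0$ and $R=\varepsilon$.
Then $\rho_n(\varepsilon)$ is at least one minus the total variation distance
between the two laws of the data.

We need a bound for the covariance matrix of the error due to asynchronicity. Let
$W^{(1)},\dots,W^{(r)}$ be independent two-sided Brownian motions which vanish at
time $-1$. Let $\Pi_1,\dots,\Pi_r\subset\R$ be locally finite sets which contain
$-1$ and are unbounded in both directions, and let $t_1<\dots<t_\nu$ be points of
$[0,1]$ outside these sets. Denote by $C$ the conditional covariance matrix of
$(\sum_{l\leq r}W^{(l)}_{t_j})_{j\leq\nu}$ given
$(W_t^{(l)}:t\in\Pi_l,\,l\leq r)$, plus $\tau^2$ times the identity. Put
\[
a_l(t)=\operatorname{dist}(t,\Pi_l),\qquad
\pi(t)=\Big(\tau^2+\sum_{l\leq r}a_l(t)\Big)^{-1},\qquad g_j=t_{j+1}-t_j.
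\]
The next lemma is proved in Section \ref{sec:lowerlem}.

\begin{lemma}\label{lem:prec}
The matrix $C$ is invertible, and for all $f\in\R^\nu$
\[
f^*C^{-1}f\leq K\Big(\sum_{j\leq\nu}\pi(t_j)f_j^2
+\sum_{j<\nu}\frac{(f_{j+1}-f_j)^2}{g_j}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
\textit{Step 1.} We have $cn\leq N\leq Kn^2\log n$. So for $h\asymp N^{-2/5}$ and
large $n$ we get $k\geq n^{1/10}$, $\eta\leq1$ and $\omega_n\leq K$. The upper
bound now follows from Theorem \ref{thm:cons} and Examples \ref{ex:poisson} and
\ref{ex:equi}. If $\tau^2\geq1/n$, then $N\asymp n/\tau^2$ in both examples.

\textit{Step 2.} For the lower bound let $h=N^{-2/5}$ and $\varepsilon=\kappa h$
with $\kappa\in(0,1]$. The observation errors are $\mathcal N(0,\tau^2)$. We set
\[
X^{(l)}=W^{(l)}\quad(l\leq r),\qquad X^{(m)}=\sum_{l\leq r}W^{(l)}+\Gamma,\qquad
X^{(l)}=0\quad(l>m).
\]
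Let $B$ and $B'$ be two further independent Brownian motions started at time
$-1$. Define $\psi(x)=4x-3x^2$ and $\chi(x)=2x(1-x)$ on $[0,1]$, and $\psi=1$,
$\chi=0$ on $(1,\infty)$. The two choices of $\Gamma$ are
\[
\Gamma^0_t=\sqrt\varepsilon\int_{-1}^t\psi\Big(\frac{t-u}h\Big)dB_u,\qquad
\Gamma^1_t=\sqrt\varepsilon B_t
+\sqrt\varepsilon\int_{-1}^t\chi\Big(\frac{t-u}h\Big)dB_u'.
\]
Since $\psi(0)=\chi(0)=0$, both integrals are absolutely continuous in $t$. Their
derivatives are adapted, centred and Gaussian, with variances at most
$K\varepsilon/h\leq K$. So both models lie in $\mathcal P(L_0)$, with $R=0$ for
$\Gamma^0$ and $R=\varepsilon$ for $\Gamma^1$.

For $s,t\in[0,1]$ a substitution gives
$\E[\Gamma_s^1\Gamma_t^1]-\E[\Gamma_s^0\Gamma_t^0]=\Delta(t-s)$, where
\[
\Delta(u)=\varepsilon h\int_0^1\big(1+\chi(x)\chi(x+|u|/h)
-\psi(x)\psi(x+|u|/h)\big)\,dx.
\]
On $[0,1]$ we have $\int\psi=1$, $\int\psi^2=17/15$ and $\int\chi^2=2/15$.
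Therefore
\begin{equation}\label{eq:Delta}
\Delta(0)=0,\qquad\Delta(u)=0\ \text{ for }|u|\geq h,\qquad
|\Delta(u)-\Delta(u')|\leq K\varepsilon|u-u'|.
\end{equation}
By Young's convolution inequality we also have, for step functions $f$ on $[0,1]$
and $\iota=0,1$,
\begin{equation}\label{eq:young}
\Var\Big(\int f\,d\Gamma^\iota\Big)\leq K\varepsilon\int f^2.
\end{equation}

\textit{Step 3.} Under Poisson sampling, extend the observation times of
component $l\leq r$ to a Poisson process on $\R$, add the point $-1$, and call
the result $\Pi_l$. We reveal the exact values of $W^{(l)}$ on $\Pi_l$, which can
only increase the total variation distance. Let $t_1<\dots<t_\nu$ be the
observation times of component $m$.

Given the scheme and the revealed values, the observations of component $m$ are
Gaussian. They have the same mean in both models, and covariance matrices
$C+\Sigma_0$ and $C+\Sigma_1$, where $\Sigma_\iota$ is the covariance matrix of
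$(\Gamma^\iota_{t_j})_j$. All other data have the same law in both models and are
conditionally independent of these observations. Put
\[
H=\big|(C+\Sigma_0)^{-1/2}(\Sigma_1-\Sigma_0)(C+\Sigma_0)^{-1/2}\big|.
\]
If $H\leq1/2$, the Kullback--Leibler divergence of the two Gaussian laws is at
most $H^2/2$, because $x-\log(1+x)\leq x^2$ for $|x|\leq1/2$. By Pinsker's
inequality their total variation distance is therefore always at most $2H$. It
suffices to prove
\begin{equation}\label{eq:H}
\E[H^2\one_{\Omega_n}]\leq K\kappa^2+o(1)
\end{equation}
for events $\Omega_n$ with $\PP(\Omega_n)\to1$. We use that if $C^{-1}\leq T^*T$
for a matrix $T$, then also $(C+\Sigma_0)^{-1}\leq T^*T$, and hence
$H\leq|T(\Sigma_1-\Sigma_0)T^*|$.

\textit{Step 4.} Suppose first that $\tau^2\geq1/n$. We use
$C^{-1}\leq\tau^{-2}I$. The expected number of pairs $j\neq j'$ with
$|t_j-t_{j'}|\leq h$ is at most $Kn^2h$. So \eqref{eq:Delta} gives
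\[
\E[H^2]\leq K\tau^{-4}n^2h(\varepsilon h)^2\leq K\kappa^2N^2h^5=K\kappa^2.
\]
For synchronous equidistant sampling we reveal the whole paths of the $W^{(l)}$.
Then $C=\tau^2I$, and the same computation applies.

\textit{Step 5.} Now let $\tau^2<1/n$, so that $N\geq cn^2$. We take for $T$ the
matrix provided by Lemma \ref{lem:prec} and obtain $H^2\leq K(H_1+H_2+H_3)$. Here
\[
H_1=\sum_{j\neq j'}\pi(t_j)\pi(t_{j'})\Delta(t_j-t_{j'})^2,\qquad
H_2=\sum_{j,j'}\pi(t_j)
\frac{(\Delta(t_{j'+1}-t_j)-\Delta(t_{j'}-t_j))^2}{g_{j'}},
\]
and $H_3$ is the squared Frobenius norm of the difference between the covariance
matrices of $((\Gamma^\iota_{t_{j+1}}-\Gamma^\iota_{t_j})/\sqrt{g_j})_j$,
$\iota=0,1$. The diagonal is missing from $H_1$ because $\Delta(0)=0$.

Let $\Omega_n$ be the event that $a_l(t_j)\geq n^{-3}$ for all $l$ and $j$. Then
$\PP(\Omega_n^c)\leq K/n$. On $\Omega_n$ we may replace $\pi$ by the function
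$\bar\pi$ in which each $a_l$ is replaced by $a_l\vee n^{-3}$. For $t\in[0,1]$
the $a_l(t)$ are independent, and each is the minimum of $t+1$ and an exponential
variable with rate $2n\gamma_l$. For $r\geq2$ this gives $\E\bar\pi(t)\leq Kn$.
For $r=1$ it gives
\[
\E\bar\pi(t)\leq Kn\Big(1+\log\Big(1+\frac1{n\tau^2+n^{-2}}\Big)\Big)
\leq Kn\log(1+1/y),
\]
because $y\leq2$ and $y^2\leq2(n\tau^2+n^{-2})$. In both cases
$\E\bar\pi(t)\leq KN/n$.

Let $t,t'\in[0,1]$ and $u=|t-t'|>0$. Then
\[
\bar\pi(t)\leq\bar\pi(t)\one_{\{\max_la_l(t)<u/2\}}+2/u.
\]
The first term on the right depends only on the points in $(t-u/2,t+u/2)$, so it
is independent of the corresponding term for $t'$. Hence
$\E[\bar\pi(t)\bar\pi(t')]\leq K(N/n+1/u)^2$. The $t_j$ form a Poisson process
which is independent of $\bar\pi$, so \eqref{eq:Delta} yields
\[
\E[H_1\one_{\Omega_n}]
\leq Kn^2\int_0^h\varepsilon^2u^2\Big(\frac Nn+\frac1u\Big)^2du
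\leq K\kappa^2(N^2h^5+n^2h^3)=K\kappa^2+o(1).
\]
By the Cauchy--Schwarz inequality,
$H_2\leq\sum_j\pi(t_j)\int(\Delta')^2\leq K\varepsilon^2h\sum_j\pi(t_j)$. Thus
$\E[H_2\one_{\Omega_n}]\leq KNh^3\to0$. Finally, by \eqref{eq:young} the two
matrices in $H_3$ have operator norms at most $K\varepsilon$. Hence
$\E[H_3]\leq K\varepsilon^2\E[\nu]\leq Knh^2\to0$. This proves \eqref{eq:H}, and
so $\liminf_n\rho_n(\kappa N^{-2/5})\geq1-K\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
(a) All cells are complete and $w_j^J\geq n/2$. So part (iii) of Condition
\ref{cond:S} holds with $N=n^2$, and $\eta\asymp h$. By \eqref{eq:approx1},
$\sum_{i,\iota}|D_{i,\iota}-G_{i,\iota}|^2=O_*(1)$. This shows that
$V_n^{(2)}=O_*(1)$ on $\Omega^{(0)}$.

The functions $\varphi^J_{a,\iota}$ equal $1$ on the middle thirds. Conditionally
on the random selections, Lemmas \ref{lem:gauss} and \ref{lem:mart} therefore give
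$\sum_i|G_{i,0}|^2\geq cE_n-O_*(1)$. Since $|D|^2\geq|G|^2/2-|D-G|^2$, we obtain
$V_n^{(2)}\geq cR/h-O_*(1)$. None of the constants depends on the scheme.

(b) Let $X^{(l)}=W^{(l)}$ for $l\leq r$, $X^{(m)}=W^{(1)}+\Gamma$, and
$X^{(l)}=0$ for $l>m$. Put $t_j=(j-\frac12)/n$. The variables
\[
\xi_j=W^{(1)}_{t_j}-\tfrac12\big(W^{(1)}_{(j-1)/n}+W^{(1)}_{j/n}\big)
\]
are i.i.d.\ $\mathcal N(0,1/(4n))$ and independent of the observations of the
first $r$ components. The data are equivalent to those observations together with
$Y_j=\Gamma_{t_j}+\xi_j$, $j=1,\dots,n$. Note that $\xi_j$ is
$\F_{j/n}$-measurable. We extend the i.i.d.\ sequence to $j\leq0$ by
$\F_0$-measurable variables. Set
\[
\gamma=1-n^{-1/3}\geq\frac12,\qquad
\beta=\frac{(1-\gamma)^2(1+\gamma)}\gamma,\qquad
\varepsilon=\frac{(1-\gamma^2)^2}{4\gamma^2}\in[n^{-2/3},1].
\]

Under the alternative let $\Gamma_t=\Gamma_0+\sqrt\varepsilon B_t$ with an
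independent Brownian motion $B$, so that $R=\varepsilon$. The increments
$Y_{j+1}-Y_j$ form a stationary Gaussian sequence with spectral density
$(|1-z|^2+4\varepsilon)/(8\pi n)$, $|z|=1$.

Under the null hypothesis let $\Gamma$ be absolutely continuous, with derivative
\[
-2n\beta\sum_{i\geq0}\gamma^i\xi_{j-i}\qquad\text{on }(j/n,t_{j+1}],\quad
j=1,\dots,n-1,
\]
and derivative $0$ elsewhere. This drift is adapted, centred and Gaussian, with
variance at most $n\beta^2/(1-\gamma^2)\leq6$. So the model lies in
$\mathcal P(L_0)$ and has $R=0$. The increments of $Y$ arise from $(\xi_j)$
through the filter
\[
1-z-\frac{\beta z}{1-\gamma z}=(1-\gamma^2z)\,\frac{1-z/\gamma}{1-\gamma z}.
\]
The last fraction has constant modulus $1/\gamma$ on the unit circle. The squared
modulus of the filter is thus $|1-\gamma^2z|^2/\gamma^2=|1-z|^2+4\varepsilon$.
Hence the increments of $Y$ have the same law in both models.

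It remains to hide the level $Y_1$. In both models let $\Gamma_0$ be centred
normal and independent of everything else. For fixed $n$, the total variation
distance between the laws of the data then tends to $0$ as
$\Var(\Gamma_0)\to\infty$. This proves $\rho_n(n^{-2/3})\geq1$, and the trivial
test gives equality.
\end{proof}

\section{Appendix: Proofs of the auxiliary results}\label{sec:details}

\subsection{Proofs of Lemmas \ref{lem:gauss}--\ref{lem:mart}}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Given $\F_{s_i}$, the increments of $\sigma^J_{s_i}W$ after $s_i$ have the law of
those of $(\sigma^J_{s_i}(\sigma^J_{s_i})^*)^{1/2}\widetilde W$, for an
$m$-dimensional Brownian motion $\widetilde W$. So the pair
$(G_i^J(\varphi),G_i^J(\varphi'))$ has the law of
$(e_i^J)^{1/2}(\det\Xi,\det\Xi')$, where
\[
\Xi_{la}=h^{-1/2}\int\varphi_a\,d\widetilde W^{(l)},\qquad
\Xi'_{la}=h^{-1/2}\int\varphi'_a\,d\widetilde W^{(l)}.
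\]
The pairs $(\Xi_{la},\Xi'_{la})$ are independent, centred and Gaussian. They have
variances at most $1$ and covariance $h^{-1}\int\varphi_a\varphi_a'$. Both claims
follow from the Leibniz formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
\textit{Step 1.} Fix $J$, $\iota$ and a window in block $i$, and drop these
indices. If $w^-w^+=0$, let all functions below be zero. Otherwise put
$\bar w_j=w_j/w^\pm$ for $j\in A^\pm$ and
\[
\varphi^{(l)}(t)=\sum_{j\in A^-}\bar w_j\one_{\{t>t_j^{(l)}\}}
-\sum_{j\in A^+}\bar w_j\one_{\{t>t_j^{(l)}\}},\qquad
\varphi=\frac1m\sum_{l\in J}\varphi^{(l)}.
\]
These functions take values in $[0,1]$, vanish outside the window and equal $1$
on its middle third. The $l$-th entry of $\sqrt hZ$ is
$\int\varphi^{(l)}dX^{(l)}+\epsilon^{(l)}$, where $\epsilon^{(l)}$ is a sum of
observation errors with coefficients $\pm\bar w_j$. Writing $\sigma^{(l)}$ for
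the $l$-th row of $\sigma$, the difference between this entry and
$\sigma^{(l)}_{s_i}\int\varphi\,dW$ is
\[
\int\varphi^{(l)}b^{(l)}dt
+\int\varphi^{(l)}\big(\sigma^{(l)}_t-\sigma^{(l)}_{s_i}\big)dW_t
+\sigma^{(l)}_{s_i}\int(\varphi^{(l)}-\varphi)\,dW+\epsilon^{(l)}.
\]

We condition on the scheme. By the Minkowski and Burkholder--Davis--Gundy
inequalities, the first two terms have $L^p$-norms at most $Kh$. The function
$|\varphi^{(l)}-\varphi|$ is at most $\bar w_j$ between the first and the last
selected time of a complete cell $j\in A^-\cup A^+$, and it vanishes elsewhere.
With the Marcinkiewicz--Zygmund inequality for $\epsilon^{(l)}$, the squared
$L^p$-norms of the last two terms are therefore at most
\[
K\sum_{j\in A^-\cup A^+}\bar w_j^2(\delta_j+\tau^2)
\leq K\Big(\frac1{w^-}+\frac1{w^+}\Big).
\]
Integrating over the scheme with Condition \ref{cond:S}(iii), we get
\[
\Big\|Z-h^{-1/2}\sigma^J_{s_i}\int\varphi\,dW\Big\|_p\leq K(h+\eta)^{1/2}.
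\]
Both vectors have $L^p$-norms at most $K$. We now replace the $m$ columns of the
determinant one at a time. Hadamard's inequality and H\"older's inequality with
$p=8m$ give \eqref{eq:approx1}.

\textit{Step 2.} Assume (i) and (ii). The weights are symmetric functions of the
selected times in each cell. Exchanging two components of $J$ in all complete
cells thus preserves the joint law of the weights and the times. Hence
$\E\varphi^{(l)}=\E\varphi$ for every $l\in J$.

The integral $\int\varphi^{(l)}dX^{(l)}$ is a weighted sum of values of
$X^{(l)}$, with weights and times independent of $\X$. Its conditional
expectation is the integral of the path against the mean of this signed measure,
which equals $\int(\E\varphi^{(l)})\,dX^{(l)}$ by partial integration. As the
errors are centred,
\[
\E[Z\mid\X]=h^{-1/2}\int(\E\varphi)\,dX^J,
\]
with the same deterministic integrand for all components. The bounds for the
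first two terms in Step 1 show that this vector differs from
$h^{-1/2}\sigma^J_{s_i}\int(\E\varphi)\,dW$ by at most $Kh^{1/2}$ in $L^p$.

Given $\X$, the columns of the determinant are independent by (i). By
multilinearity, $\bar D^J_{i,\iota}$ is the determinant of their conditional
means. Now \eqref{eq:approx2} follows as in Step 1.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mart}]
By the Cauchy--Binet formula, $e(t)^{1/2}$ is the Euclidean norm of the vector of
all $m\times m$ minors of $\sigma_t$. Since $|\sigma|\leq L$, this implies
$|e(t)^{1/2}-e(s)^{1/2}|\leq K|\sigma_t-\sigma_s|$. The part of $[0,1]$ not
covered by blocks has length at most $mh$, so
\[
R\leq2mhE_n+K\sum_i\int_{s_i}^{s_{i+1}}|\sigma_t-\sigma_{s_i}|^2dt+Kh.
\]
The middle term has expectation at most $Kh$, which proves the first claim.

For the second claim let $M_i$ be the $i$-th partial sum of the martingale
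differences. For $x>0$ put $v_i=x+\langle M\rangle_i$. As $v_i$ is predictable and
increasing,
\[
\E\Big[\frac{M_i^2}{v_i^2}\Big]
=\E\Big[\frac{M_{i-1}^2+v_i-v_{i-1}}{v_i^2}\Big]
\leq\E\Big[\frac{M_{i-1}^2}{v_{i-1}^2}\Big]
+\E\Big[\frac1{v_{i-1}}-\frac1{v_i}\Big].
\]
Hence the terminal values satisfy $\E[M^2/v^2]\leq1/x$, and $v\leq x+KE_n$. By
Chebyshev's inequality,
$\PP(|M|>\theta E_n+\theta x/K)\leq K^2/(\theta^2x)$ for all $x>0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:prec}}\label{sec:lowerlem}

\begin{proof}
Write $\pi_j=\pi(t_j)$ and $\chi_{l,j}=a_l(t_j)\pi_j\in[0,1]$. Let $F_l$ be the
piecewise linear function with value $0$ on $\Pi_l$ and value $\chi_{l,j}f_j$ at
$t_j$. Then
\[
f_j=\sum_{l\leq r}F_l(t_j)+\tau^2\pi_jf_j.
\]
Let $\epsilon_j$ be independent $\mathcal N(0,\tau^2)$ variables, independent of
the $W^{(l)}$, and put
\[
\Theta=\sum_{l\leq r}\int F_l'\,dW^{(l)}+\sum_j\pi_jf_j\epsilon_j.
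\]
The covariance of $\Theta$ with $W^{(l)}_t$ is $F_l(t)$. So $\Theta$ is
independent of the values on which we condition, and its covariance with
$\sum_lW^{(l)}_{t_j}+\epsilon_j$ is $f_j$. The Cauchy--Schwarz inequality gives
$(x^*f)^2\leq x^*Cx\,\Var(\Theta)$ for all $x\in\R^\nu$. As $f$ is arbitrary, $C$
is invertible, and
\[
f^*C^{-1}f\leq\Var(\Theta)=\sum_{l\leq r}\int(F_l')^2+\sum_j\tau^2\pi_j^2f_j^2.
\]

The last sum is at most $\sum_j\pi_jf_j^2$. A linear piece of $F_l$ between $t_j$
and a point of $\Pi_l$ has length at least $a_l(t_j)$. It contributes at most
$a_l(t_j)\pi_j^2f_j^2\leq\pi_jf_j^2$ to the integral, and there are at most two
such pieces for each $j$. A piece between $t_j$ and $t_{j+1}$ contributes at most
\[
\frac{2(f_{j+1}-f_j)^2}{g_j}+\frac{2f_j^2(\chi_{l,j+1}-\chi_{l,j})^2}{g_j}.
\]
The functions $a_l$ are $1$-Lipschitz, and
\[
\chi_{l,j+1}-\chi_{l,j}=\pi_j\big(a_l(t_{j+1})-a_l(t_j)\big)
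+\pi_j\chi_{l,j+1}\big(\pi_j^{-1}-\pi_{j+1}^{-1}\big).
\]
Thus $|\chi_{l,j+1}-\chi_{l,j}|\leq\min(1,m\pi_jg_j)$, and the second fraction is
at most $2m\pi_jf_j^2$. On all other pieces $F_l$ vanishes. Summing these bounds
proves the lemma.
\end{proof}

\subsection{Proof of Condition \ref{cond:S} under Poisson sampling}
\label{sec:poisson}

Part (i) is clear. A cell is complete for $J$ with a fixed positive probability.
Given this event, the selected times are i.i.d.\ uniform on the cell. This proves
(ii), and it shows that $n\delta_j^J$ has the density $m(m-1)x^{m-2}(1-x)$ on
$(0,1)$.

For (iii) note that $w_j^J=n/(n\delta_j^J+y)$ on complete cells. Let
$\tilde w_j\leq w_j^J$ be defined in the same way, with $y'=y+k^{-1/2}$ in place
of $y$. For $r\geq2$ we have $\E\tilde w_j\geq cn/(1+y)$. For $r=1$,
\[
\E\tilde w_j\geq cn\int_0^{1/2}\frac{dx}{x+y'}\geq cn\log(1+1/y')
\geq cn\log(1+1/y).
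\]
The last step is obvious if $y\geq k^{-1/2}$. Otherwise it follows from
$k\geq n^{1/10}$ and $y\geq1/n$. So $\E\tilde w_j\geq cN/n$ in both cases.

Since $\log(1+1/y)\geq1/(1+y)$, we also have
$\tilde w_j\leq Kk^{1/2}n/(1+y)\leq Kk^{1/2}N/n$. Each sum $w=w^\pm$ dominates a
sum of $k/2$ independent copies of $\tilde w_j$. The multiplicative Chernoff
bound therefore gives
\[
\PP(w<cNh)\leq\exp(-ck^{1/2}).
\]
In particular $\PP(w>0)\geq1/2$ for large $n$. On $\{w>0\}$ we have
$w\geq n/(1+y)$, and hence $Nh/w\leq Kk\log n$. Consequently
\[
\E\big[(Nh/w)^{p/2}\one_{\{w>0\}}\big]
\leq K+(Kk\log n)^{p/2}\exp(-ck^{1/2})\leq K,
\]
which is (iii). \qed

\end{document}
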